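\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\DFS}{\mathrm{DFS}}
\DeclareMathOperator{\score}{score}
\DeclareMathOperator{\opt}{opt}

\title{Optimal search for a target in a random tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A target is hidden in a random ordered tree, which a searcher uncovers one node at a time. Dimitrov, Minchev and Zhuang compared breadth-first search (BFS) with depth-first search (DFS) in this model and asked for the best algorithm. We optimize over all adaptive algorithms. When the level of the target is known, we prove that truncated DFS is optimal, as they conjectured for algorithms using a deque. This holds in stochastic order, at every size, and for every random tree whose law depends only on the degrees present at each level. When the level has an arbitrary known distribution and the tree is a Galton--Watson tree of given size, we give a polynomial-time approximation scheme for the optimal algorithm. We also show that the optimal cost, divided by the size, has a limit that does not depend on the offspring law. Finally, for unconditioned Galton--Watson trees, we show that the achievable vectors of expected search times form an associahedron.
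\end{abstract}

\maketitle

\section{Introduction}

Backtracking and planning lead to a common task. A tree is given implicitly, one of its nodes is a solution, and we want to reach that node after inspecting as few others as possible. Often we have only a random model for the tree and some information about the depth of the solution.

Dimitrov, Minchev and Zhuang \cite{DMZ} studied a target chosen uniformly among all nodes at level $\ell$ in the ordered trees with $n$ edges. They proved that BFS is faster on average than DFS up to a threshold $\ell\approx0.789\sqrt n$, and that DFS truncated at level $\ell$ improves on both. They asked whether truncated DFS is the best algorithm that can be implemented with a deque, and what the best algorithm is when $\ell$ is only partly known \cite[Questions 8.3--8.5]{DMZ}.

We treat these questions with no restriction on the algorithm. For a known level we find the exact optimum. For an arbitrary distribution of the level we show how to come within a factor $1+\eps$ of the optimum, and we prove that the optimum has a universal scaling limit.

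\subsection{Problem formulation and main results}

All trees are finite, rooted and ordered. The \emph{degree} of a node $v$ is its number of children, and $|v|$ is its level. Let $Z_j$ be the number of nodes at level $j$, and let $H_j=Z_0+\dots+Z_j$, with $H_{-1}=0$.

A search first visits the root. A visit reveals the degree of the node and whether it is the target. An unvisited child of a visited node is \emph{available}. A \emph{strategy} $\pi$ selects the next available node as an arbitrary, possibly randomized, function of everything seen so far. This includes all deque algorithms. Every test before the last is negative, so we regard $\pi$ as a rule for traversing the whole tree. Let $\score_\pi(v)$ be the number of nodes visited before $v$.

Let $T$ be a random tree. A \emph{prior} is a probability distribution $p$ on the levels $\ell\ge1$ with $\E Z_\ell>0$. The tree and the target $x$ are drawn from
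\[
\P_p(T=t,\ x=v)=\P(T=t)\,w(|v|),\qquad w(\ell)=\frac{p_\ell}{\E Z_\ell}.
\]
Thus $|x|$ has law $p$. We call $w(|v|)$ the \emph{weight} of $v$. When $p$ is concentrated at $\ell$ we write $\P_\ell$ and $\E_\ell$; for uniform ordered trees this is the model of \cite{DMZ}. Put
\[
c_\pi(\ell)=\E_\ell\score_\pi(x),\qquad c_\pi(p)=\sum_\ell p_\ell c_\pi(\ell),
\]
and let $\opt(\ell)$ and $\opt(p)$ be the infima of these costs over all strategies.

The \emph{type} of a tree is the multiset of the pairs (level, degree) of its nodes. We call $T$ \emph{level-exchangeable} if $\P(T=t)$ depends only on the type of $t$. Examples are uniform ordered trees, uniform trees with prescribed degrees, and Galton--Watson trees conditioned on their size, height or number of leaves.

We call $w$ \emph{layered} if the levels split into consecutive intervals $I_1,I_2,\dots$, called bands, such that $w$ is nondecreasing on each band and every value on $I_j$ is at least every value on $I_{j+1}$. \emph{Banded DFS} visits the nodes of $I_1$ in preorder, then those of $I_2$ in preorder, and so on. For a known level $\ell$ we may take $I_1=[0,\ell]$, which gives truncated DFS.

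\begin{theorem}\label{th:exact}
Let $T$ be level-exchangeable and let $w$ be layered. For every $k$, banded DFS maximizes $\P_p(\score_\pi(x)<k)$ over all strategies $\pi$. In particular, truncated DFS is optimal for a known level. For uniform ordered trees with $n$ edges and $1\le\ell\le n$,
\begin{equation}\label{eq:closed}
\opt(\ell)=\frac{\ell B_\ell-\sum_{j=\ell+2}^{2\ell+1}B_j}{B_\ell-B_{\ell+1}},
\qquad\text{where } B_j=\binom{2n}{n-j}.
\end{equation}
\end{theorem}

This answers Questions 8.3 and 8.4 of \cite{DMZ}. It also answers their Question 8.5 when the target is uniform among all nodes, in all trees, with level in a given interval: DFS truncated at the last level of the interval is optimal.

Most priors do not give layered weights. To treat all priors, fix an offspring variable $\xi$ with mean $1$, variance $\sigma^2\in(0,\infty)$ and span $1$. Let $T_N$ be its Galton--Watson tree conditioned to have $N$ nodes. This covers uniform ordered trees, where $\sigma^2=2$, and the shapes of uniform $m$-ary and labeled trees. An optimal strategy must now react to what it has seen (Remark \ref{rem:example}), and the direct dynamic program keeps a counter for every level.

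\begin{theorem}\label{th:ptas}
Suppose that $\E\xi^4<\infty$, and let $\eps>0$. There are a constant $C=C(\eps,\xi)$ and an algorithm which, given $N$ and any prior $p$, uses $O(N^C)$ arithmetic operations and outputs a strategy $\pi$ for $T_N$ with
\[
c_\pi(p)\le(1+\eps)\opt(p).
\]
\end{theorem}

The guarantee is multiplicative, and the prior may mix levels of all orders from $1$ to $N$. For levels of the typical order $\sqrt N$ we also have a limit theorem.

\begin{theorem}\label{th:limit}
There is a functional $V$ on probability measures on $(0,\infty)$, not depending on $\xi$, with the following property. If $p^{(N)}$ are priors for $T_N$ under which $\sigma|x|/\sqrt N$ converges in law to $\nu$, then
\[
\opt(p^{(N)})/N\longrightarrow V(\nu).
\]
For a point mass at $s$, the limit is $\frac12\bigl(1-\int_1^2e^{-(t^2-1)s^2/2}\,dt\bigr)$.
\end{theorem}

Without conditioning on the size, we can describe the performance of all strategies at once.

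\begin{theorem}\label{th:asso}
Let $T$ be a Galton--Watson tree on the levels $0,\dots,h$, in which nodes at level $j-1$ have offspring variable $\xi_j$ with $0<\E\,\xi_j(\xi_j-1)<\infty$. The set of all vectors $(c_\pi(1),\dots,c_\pi(h))$ is a polytope combinatorially equivalent to the $(h-1)$-dimensional associahedron. BFS and DFS give two of its $\frac1{h+1}\binom{2h}h$ vertices when $h\ge2$.
\end{theorem}

\subsection{Related works}

Everitt and Hutter \cite{EH} and Dimitrov, Minchev and Zhuang \cite{DMZ} analyze particular algorithms. The value of $V$ at a point mass agrees with the asymptotic cost of truncated DFS on ordered trees found in \cite[Section 7]{DMZ}. Our cost is that of expanding search, which Alpern and Lidbetter \cite{AL} solved for a tree known in advance. Karp and Pearl \cite{KP} and Pemantle \cite{Pem} study the different task of finding a good path in a tree with random edge weights.

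Search in an unconditioned Galton--Watson tree is a branching bandit problem. Index rules are optimal for such problems, by work of Weiss \cite{We} and of Bertsimas and Ni\~no-Mora \cite{BN}. That theory needs independent subtrees, so it does not apply to trees of fixed size. The fan that appears in Theorem \ref{th:asso} was found in the study of pivot rules by Black, L\"utjeharms and Sanyal \cite{BLS}, and we use its description by Pilaud and Poullot \cite{PP}.

Our bijection in Section \ref{sec:exact} uses stacks of instructions in the spirit of Diaconis and Fulton \cite{DF}. Cutting a problem at randomly shifted scales is a known device for minimum latency problems; see Sitters \cite{Sit}. Grouping adaptive decisions into blocks is familiar in stochastic optimization; see Fu, Li and Xu \cite{FLX}.

\subsection{Outline of the paper}
\begin{itemize}
\item Section \ref{sec:exact} proves Theorem \ref{th:exact} by a bijection.
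\item Section \ref{sec:est} proves estimates that hold for every strategy on $T_N$.
\item Sections \ref{sec:ptas} and \ref{sec:limit} use them to prove Theorems \ref{th:ptas} and \ref{th:limit}.
\item Section \ref{sec:asso} computes $\opt(p)$ for unconditioned trees and proves Theorem \ref{th:asso}.
\item Section \ref{sec:q} lists what remains open.
\end{itemize}

\section{The exact optimum for layered weights}\label{sec:exact}

A randomized strategy is a mixture of deterministic ones, so lower bounds need only be proved for deterministic strategies.

Call a set of nodes \emph{left-closed} if, along with any node, it contains its parent and all nodes to its left on the same level. A left-closed set containing $v$ contains every node of level at most $|v|$ that precedes $v$ in preorder. Indeed, such a node is weakly to the left of $v$ or of an ancestor of $v$. We show that every strategy visits left-closed sets, once the tree is suitably rearranged.

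\begin{lemma}\label{lem:bij}
For every deterministic strategy $\pi$ there is a type-preserving bijection $\Phi$ on trees, with level-preserving bijections from the nodes of $t$ to those of $\Phi(t)$, such that for every $k$ the first $k$ nodes visited in $t$ correspond to a left-closed set in $\Phi(t)$.
\end{lemma}

\begin{proof}
Let $d_{j,i}$ be the degree of the $i$th node that $\pi$ visits at level $j$ of $t$. Since $\sum_id_{j,i}=Z_{j+1}$, there is a unique tree $\Phi(t)$ in which the $i$th node from the left at level $j$ has degree $d_{j,i}$. Let these two nodes correspond, and call both $(j,i)$.

The map $\Phi$ preserves the type. We can recover $t$ from $\Phi(t)$ by running $\pi$ and answering its $i$th visit at level $j$ with $d_{j,i}$. Hence $\Phi$ is injective. There are finitely many trees of each type, so it is bijective.

The node $(j,i-1)$ is visited before $(j,i)$ by definition. If $(j-1,m)$ is the parent of $(j,i)$ in $\Phi(t)$, then $d_{j-1,1}+\dots+d_{j-1,m-1}<i$. So fewer than $i$ nodes at level $j$ of $t$ become available before the $m$th visit at level $j-1$. Therefore $(j-1,m)$ is visited before $(j,i)$.
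\end{proof}

\begin{lemma}\label{lem:closed}
Let $w$ be layered, and let $P$ consist of the first $k$ nodes visited by banded DFS in some tree. No left-closed set $D$ of $k$ nodes has larger total weight than $P$.
\end{lemma}

\begin{proof}
Fix $y\ge0$ and let $S$ be the set of nodes of weight greater than $y$. It suffices to show that $|D\cap S|\le|P\cap S|$ and then integrate over $y$. We may assume that $S$ is not the whole tree. Let $I$ be the first band containing a node outside $S$. Then $S$ consists of all earlier bands and a final segment of the levels in $I$.

Suppose that $|D\cap S|>|P\cap S|$, and take $v\in(D\cap S)\setminus P$. Banded DFS visits each $u\in P\setminus S$ before $v$. This forces both nodes to lie in $I$, with $|u|<|v|$ and with $u$ before $v$ in preorder. Hence $u\in D$. It follows that $|D\setminus S|\ge|P\setminus S|$, and so $|D|>|P|$, a contradiction.
\end{proof}

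\begin{proof}[Proof of Theorem \ref{th:exact}]
The probability $\P_p(\score_\pi(x)<k)$ is the expectation under $\P$ of the weight of the first $k$ visited nodes. By the two lemmas, this weight is at most that of the first $k$ nodes of banded DFS in $\Phi(T)$. Since $\Phi(T)$ has the law of $T$, optimality follows.

For \eqref{eq:closed}, let $C(z)$ be the Catalan generating function. An ordered tree with $m$ edges has $2m+1$ corners, and we may graft any ordered tree into each. So the number of $n$-edge trees with a distinguished copy of it at the root is
\[
[z^n]\,z^mC(z)^{2m+1}=\frac{2m+1}{2n+1}\binom{2n+1}{n-m}=B_m-B_{m+1}.
\]
In particular, there are $B_\ell-B_{\ell+1}$ possible targets, each with $\ell$ ancestors. Any other node visited before $x$ by truncated DFS branches off to the left at some level $\ell-d$ and lies $e$ levels further down, where $1\le e\le d\le\ell$. The two paths from the root together have $\ell+e$ edges. The sum of the scores of all targets is therefore
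\[
\ell(B_\ell-B_{\ell+1})+\sum_{d=1}^\ell\sum_{e=1}^d(B_{\ell+e}-B_{\ell+e+1})
=\ell B_\ell-\sum_{j=\ell+2}^{2\ell+1}B_j.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:half}
If $T$ is level-exchangeable, then $\opt(\ell)=\frac12(\E_\ell H_\ell+\ell-1)$. Consequently $c_{\mathrm{BFS}}(p)\le2\opt(p)$ for every prior $p$.
\end{corollary}

\begin{proof}
Reflection of the tree preserves $\P_\ell$. There are $H_\ell-\ell-1$ nodes of level at most $\ell$ off the path to $x$, and each precedes $x$ in exactly one of the tree and its reflection. This gives the formula. Finally, BFS has score less than $H_\ell$, and $\opt(p)\ge\sum p_\ell\opt(\ell)$.
\end{proof}

\begin{remark}
Suppose that there are several targets at level $\ell$, indicated by marks. Lemma \ref{lem:bij} and its proof remain valid with ``degree'' replaced by ``degree and mark''. For every $i$, truncated DFS then finds its $i$th target in $\Phi(t)$ no later than $\pi$ does in $t$. If the law of the marked tree depends only on its type, truncated DFS thus minimizes the expectation of every nondecreasing function of the discovery times.
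\end{remark}

\section{Estimates for arbitrary strategies on Galton--Watson trees}\label{sec:est}

In Sections \ref{sec:est}--\ref{sec:limit}, $\P$ refers to $T_N$ and $\P^\circ$ to the unconditioned tree. Positive constants $c,C$ depend only on $\xi$ unless stated otherwise. We consider only target levels $\ell\ge1$ with $\E Z_\ell>0$. Let $q(k,r)$ be the probability that $k$ independent unconditioned trees have $r$ nodes in total, and let $\varphi$ be the standard normal density. We use the following known facts.

\begin{enumerate}
\item[(F1)] For $k,r\ge1$,
\[
r\,q(k,r)=k\Pr(\xi^{(1)}+\dots+\xi^{(r)}=r-k)\le Ckr^{-1/2}e^{-ck^2/r},
\]
where the $\xi^{(i)}$ are independent copies of $\xi$ \cite[Section 2]{ADJ}. By the local limit theorem, $r\,q(k,r)\sim y\varphi(y)$ as $r\to\infty$, uniformly while $y=k/(\sigma\sqrt r)$ is bounded. In particular $q(1,N)\sim N^{-3/2}/(\sigma\sqrt{2\pi})$.
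\item[(F2)] The expected height of $T_N$ is at most $C\sqrt N$, and $\E\max_jZ_j^2\le CN$ \cite[Corollary 1.3]{ADJ}.
\item[(F3)] If $\E\xi^4<\infty$, then $\E Z_j^3\le Cj^3$ for $j\ge1$ \cite[Theorem 1.13]{Ja}. Hence $\E H_j^3\le Cj^6$.
\item[(F4)] Giving mass $\P^\circ(T=t)$ to each pair $(t,v)$ with $|v|=\ell$ defines a probability measure $\P_\ell^\circ$ \cite{LPP}, \cite[Section 3]{ADJ}. Under it, the ancestors of $x$ have independent degrees with law $k\Pr(\xi=k)$, and the path to $x$ continues through uniformly chosen children. The node $x$ and the $S_\ell$ \emph{side children} of the path are roots of independent unconditioned trees. Here $S_\ell$ is a sum of $\ell$ independent copies of a variable with mean $\sigma^2$. Conditioning $\P^\circ_\ell$ on $|T|=N$ gives $\P_\ell$.
\end{enumerate}

For a history of a deterministic strategy that ends with $j$ visited and $k$ available nodes,
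\begin{equation}\label{eq:density}
\P(\text{history})=\P^\circ(\text{history})\,\frac{q(k,N-j)}{q(1,N)}.
\end{equation}
By (F1), the last factor is at most $Ck$ when $j\le N/2$. Also, (F4) gives
\begin{equation}\label{eq:profile}
\E Z_\ell=\E^\circ_\ell\, q(1+S_\ell,N-\ell)/q(1,N).
\end{equation}

\subsection{The cost of a known level}

\begin{lemma}\label{lem:bush}
For $0\le L\le\ell$ we have $\E_\ell H_{L-1}\le2(L/\ell)\opt(\ell)$. Moreover,
\[
(1-C\sqrt N/\ell)\,c_\DFS(\ell)\le\opt(\ell).
\]
\end{lemma}

\begin{proof}
A \emph{bush} is an ancestor of $x$ together with the subtrees of its side children. By (F4), the $\ell$ bushes are exchangeable under $\P_\ell$. Let $g(d)$ be the expected number of nodes of a bush at distance $d$ from its root. For $j\le\ell$, the mean $\E_\ell Z_j=1+g(1)+\dots+g(j)$ is nondecreasing in $j$. Hence $\E_\ell H_{L-1}\le(L/\ell)\E_\ell H_\ell$, and Corollary \ref{cor:half} gives the first claim.

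By reflection,
\[
c_\DFS(\ell)=\ell+\frac\ell2\sum_{d\ge1}g(d),\qquad
\opt(\ell)=\ell+\frac12\sum_{d\ge1}(\ell-d+1)^+g(d).
\]
Given their sizes, the side subtrees are conditioned Galton--Watson trees with at most $N$ nodes. So (F2) gives $\sum_{d\ge1}(d-1)g(d)\le C\sqrt N\sum_{d\ge1}g(d)$, and the second claim follows.
\end{proof}

\begin{lemma}\label{lem:lower}
For every $A$ there is $c_A>0$ such that $\opt(\ell)\,\E Z_\ell\ge c_A\ell^3$ whenever $\ell\le A\sqrt N$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $A$. By Corollary \ref{cor:half}, it suffices to bound $\E[Z_\ell H_\ell]$ from below. For fixed $\ell$, \eqref{eq:profile} and Fatou's lemma give $\liminf_N\E Z_\ell\ge1$. We may thus assume that $\ell$ is large. Then $N$ is large and $\ell\le N/4$.

Call a tree \emph{small} if it has at most $\eta\ell^2$ nodes and height at most $\ell/2$. For a sufficiently small constant $\eta\le1/(4A^2)$, (F2) and Markov's inequality give
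\[
\E^\circ\bigl[|T|;\ T\text{ small}\bigr]\ge\frac12\sum_{s\le\eta\ell^2}s\,q(1,s)\ge c\ell .
\]
With $\P^\circ_\ell$-probability at least $1/2$, we have $S_\ell\le2\sigma^2\ell$ and at least $\sigma^2\ell/4$ side children have level at most $\ell/2$. Condition on a path with these properties. A small subtree at one of these children is counted entirely in $H_\ell$. Given its size $s\le N/4$, the probability that $|T|=N$ is $q(S_\ell,N-\ell-s)\ge c\ell N^{-3/2}$, by (F1). Summing over these children gives $\E^\circ_\ell[H_\ell;\,|T|=N]\ge c\ell^3N^{-3/2}$. The left side equals $q(1,N)\E[Z_\ell H_\ell]$.
\end{proof}

\subsection{The cost of looking ahead}

Fix a deterministic strategy. Let $D_b(v)$ count the nodes that, just after the visit to $v$, are unvisited and within distance $b$ of a visited node. Let $D_b^L(v)$ count those among them of level less than $L$.

\begin{lemma}\label{lem:look}
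\textup{(a)} For every strategy, $\E\sum_{|v|=\ell}D_b(v)\le CbN$.

\textup{(b)} Suppose that $\E\xi^4<\infty$, $\ell<L$ and $b\le L$, and that the strategy visits all nodes of level less than $L$ first. Then $\E\sum_{|v|=\ell}D_b^L(v)\le CL^3\sqrt{b/L}$.
\end{lemma}

\begin{proof}
Let $\mathcal F_t$ be the history after $t$ visits, and let $X_t$ be the number of available nodes at that time. Let $Y_{t,j}$ be the size of generation $j$ in the forest rooted at these nodes. If $v$ is the $t$th visited node, then $D_b(v)=\sum_{j<b}Y_{t,j}$.

(a) By \eqref{eq:density}, $(X_t)$ is a Markov chain with respect to $(\mathcal F_t)$, and its transition probabilities do not depend on the strategy. If we continued from time $t$ by visiting the forest one generation at a time, then $Y_{t,j}$ would be a value of this chain. Thus $\E[Y_{t,j}\mid\mathcal F_t]\le\E[X^*\mid\mathcal F_t]$, where $X^*=\max_sX_s$. Summing over $j<b$ and over the visits to level $\ell$ gives the bound $b\,\E[Z_\ell X^*]$. The law of $X^*$ is the same as under BFS, where $X^*\le2\max_jZ_j$. Now apply Cauchy--Schwarz and (F2).

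(b) Write $D=\sum_{|v|=\ell}D^L_b(v)$ and $H=H_{L-1}$. Since $D\le Z_\ell H$, (F3) and H\"older's inequality give
\[
\E[D;\,H>N/2]\le\frac2N\E[Z_\ell H^2]\le CL^5/N.
\]
The variable $D$ is determined by the first $H$ visits, so \eqref{eq:density} gives $\E[D;\,H\le N/2]\le C\,\E^\circ[DZ_L]$.

Under $\P^\circ$, given $\mathcal F_t$ with $t\le H$, both $Z_L$ and $Y_{t,j}$ for $j<b$ are sums of $X_t$ independent variables with mean $1$ and variance at most $\sigma^2L$. Hence $\E^\circ[Y_{t,j}Z_L\mid\mathcal F_t]\le X_t^2+\sigma^2LX_t$. Put $\bar X=\max_{t\le H}X_t$. The variables $Z_\ell$ and $X_{t\wedge H}$ are conditional expectations of $Z_L$, so the inequalities of Doob and H\"older give
\[
\E^\circ[DZ_L]\le b\,\E^\circ[Z_\ell(\bar X^2+\sigma^2L\bar X)]
\le Cb\,(\E^\circ Z_L^3+L\,\E^\circ Z_L^2)\le CbL^2.
\]
The last step uses $\E^\circ Z_j^2=1+\sigma^2j$ and $\E^\circ Z_{j+1}^3\le\E^\circ Z_j^3+C\,\E^\circ Z_j^2$. Together with (a), this yields
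\[
\E D\le CbL^2+C\min(bN,L^5/N)\le C\sqrt{bL^5}.\qedhere
\]
\end{proof}

\subsection{The cost of a depth limit}

Because the size is fixed, nodes deeper than the target carry information about the rest of the tree. We show that a strategy gains little by going much deeper than the target. Let $\theta_L$ be the least score of a node at level $L$, with $\theta_L=\infty$ if there is no such node.

\begin{lemma}\label{lem:reach}
For every strategy and all integers $t,L\ge1$, we have $\P(\theta_L\le t)\le C\sqrt t/L$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:bij}, it is enough to treat DFS. For $t>N/2$ the claim follows from (F2). For $t\le N/2$, write $\theta=\theta_L$. By \eqref{eq:density}, the probability is at most $C\,\E^\circ[X_\theta;\,\theta\le t]$.

Under $\P^\circ$, the process $X$ is a centered random walk started at $1$ and stopped at $0$ at time $|T|$. Hence $\E^\circ X_{\theta\wedge t}^2\le1+\sigma^2\E^\circ\min(t,|T|)\le C\sqrt t$. As in \cite{ADJ}, we compare $X$ with the depth. The number $X_\theta-1$ counts the side children to the right of the path to the first node at level $L$. Under $\P^\circ_L$, the corresponding count for $x$ is a sum of $L$ independent copies of a nonnegative variable with positive mean. A union bound over the nodes at level $L$ therefore gives $\P^\circ(\theta<\infty,\ X_\theta\le cL)\le e^{-cL}$ for small $c$. Thus
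\[
\E^\circ[X_\theta;\,\theta\le t]\le cLe^{-cL}+\frac{\E^\circ X^2_{\theta\wedge t}}{cL}\le\frac{C\sqrt t}L.\qedhere
\]
\end{proof}

Let $\pi^L$ follow $\pi$ until $\pi$ is about to visit level $L$, and from then on always visit an available node of least level. Then $\pi^L$ visits all nodes of level less than $L$ first.

\begin{lemma}\label{lem:trunc}
For $\ell<L$ we have $c_{\pi^L}(\ell)\le3c_\pi(\ell)$. If $\E\xi^4<\infty$, then for all $A,\eps>0$ there is $Q>1$, independent of $N$ and $\pi$, such that
\[
c_{\pi^L}(\ell)\le(1+2\eps)c_\pi(\ell)\qquad\text{whenever $\ell\le A\sqrt N$ and $L\ge Q\ell$.}
\]
\end{lemma}

\begin{proof}
The score of $x$ increases by at most $H_\ell\mathbf 1\{\theta_L\le\score_\pi(x)\}$. Corollary \ref{cor:half} gives the first claim. The increase is also at most $\eps\score_\pi(x)+H_\ell\mathbf 1_E$, where $E=\{\theta_L\le H_\ell/\eps\}$. By (F3) and Lemma \ref{lem:reach},
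\[
\P(E)\le\P(H_\ell>\eps\ell L)+\P(\theta_L\le\ell L)\le\frac C{\eps Q}+\frac C{\sqrt Q}.
\]
H\"older's inequality gives $\E_\ell[H_\ell;E]=\E[Z_\ell H_\ell;E]/\E Z_\ell\le C\ell^3\P(E)^{1/3}/\E Z_\ell$. By Lemma \ref{lem:lower}, this is at most $\eps\opt(\ell)$ for large $Q$.
\end{proof}

\section{An approximation scheme for arbitrary priors}\label{sec:ptas}

\begin{remark}\label{rem:example}
Ranking the levels once and for all need not be optimal. Take uniform ordered trees with four edges, with weights proportional to $1,0,4,0$ on levels $1,2,3,4$. Suppose that the first visited child of the root has degree $1$. If the root has degree $3$, then the tree is known and we should continue at level $1$. If the root has degree $2$, then two trees remain possible. Add the remaining weighted scores over these two trees. The best total is $8$ if we continue at level $1$, and $7$ if we continue at level $2$.
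\end{remark}

We define a class of strategies with polynomially many states, and then show that it approximates every strategy at all levels simultaneously. Assume that $\E\xi^4<\infty$, fix $\eps\in(0,1)$ and put $R=\lceil1/\eps\rceil$. By Lemma \ref{lem:bush}, choose $M\ge1$ with
\begin{equation}\label{eq:deep}
c_\DFS(\ell)\le(1+\eps)\opt(\ell)\qquad\text{for }\ell\ge M\sqrt N.
\end{equation}
Choose integers $Q(A)\ge1/\eps$ as in Lemma \ref{lem:trunc}, nondecreasing in $A=1,2,\dots$. Define scales by
\[
\lambda_1=1,\qquad\lambda_{k+1}=Q\bigl(\lceil\lambda_k/\sqrt N\rceil\bigr)\lambda_k.
\]
For a \emph{shift} $s\in\{1,\dots,R\}$, list $0,\lambda_s,\lambda_{s+R},\lambda_{s+2R},\dots$ up to the first term that is at least $M\sqrt N$. These numbers divide the levels into finite \emph{windows} $[L',L)$ and a last window $[L',\infty)$. In a finite window, $L$ is reached in at most $R$ steps from the scale $\max(L',1)\le M\sqrt N$. Hence there is $A_*=A_*(\eps,\xi)$ such that every finite window satisfies
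\begin{equation}\label{eq:window}
L\le A_*\max(L',1),\qquad L\le A_*\sqrt N.
\end{equation}

Let $\delta\in(0,1)$ be a constant, chosen below. In a finite window put $b=\lceil\delta L\rceil$, and call the levels $L',L'+b,L'+2b,\dots$ less than $L$ its \emph{cuts}. There are at most $\lceil1/\delta\rceil$ cuts. A \emph{block} consists of a node at a cut and its descendants before the next cut, or before level $L$ in the case of the last cut.

A \emph{block strategy} completes the windows in order. In a finite window it repeatedly selects an available node at a cut and visits its whole block. It visits the last window in preorder. For a target in a finite window, the \emph{charge} is the number of other nodes visited by the time its block is complete. In the last window, the charge is the score. In both cases the charge is at least the score.

\begin{lemma}\label{lem:block}
There is $\delta=\delta(\eps,\xi)$ with the following property. For every deterministic strategy $\pi$ there are block strategies $\pi_1,\dots,\pi_R$, one for each shift, whose expected charges under $\P_\ell$ average to at most $(1+17\eps)c_\pi(\ell)$ for every $\ell$.
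\end{lemma}

\begin{proof}
In a finite window $[L',L)$, let $\pi_s$ simulate $\pi^L$ from the root, reusing the answers it already knows. When the simulation requests a new node, that node is the root of a block, since its parent's block is complete. Then $\pi_s$ visits this block. For a target in this window, the charge is at most
\[
H_{L'-1}+\score_{\pi^L}(x)+D_b^L(x),
\]
where $D_b^L$ refers to $\pi^L$. The last term can be omitted if $b=1$. If $b\ge2$, then $b\le2\delta L$. By \eqref{eq:window} and Lemmas \ref{lem:lower} and \ref{lem:look}(b), we can fix $\delta$ so that $\E_\ell D_b^L(x)\le\eps\opt(\ell)$ in this case. For a target in the last window, the charge is at most $H_{L'-1}+\score_\DFS(x)$.

By Lemmas \ref{lem:bush} and \ref{lem:trunc} and by \eqref{eq:deep}, the expected charge is always at most $6c_\pi(\ell)$. Now let $\lambda_k\le\ell<\lambda_{k+1}$, and suppose that neither $k$ nor $k+1$ is congruent to $s$ modulo $R$. Then $L'\le\eps\ell$, so $\E_\ell H_{L'-1}\le2\eps\opt(\ell)$. If the window is finite, then also $L\ge\lambda_{k+2}\ge Q(A)\ell$, where $A=\lceil\lambda_{k+1}/\sqrt N\rceil\ge\ell/\sqrt N$. So the second part of Lemma \ref{lem:trunc} applies. In either kind of window, the expected charge is at most $(1+5\eps)c_\pi(\ell)$.

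At most two shifts were excluded. The average is therefore at most $(1+5\eps+12/R)c_\pi(\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ptas}]
For each shift we compute a block strategy of least expected charge under $\P_p$. A window always begins with the same nodes visited, whatever was done earlier. So the finite windows can be optimized separately.

Consider a window $[L',L)$ with $K$ cuts. A state $\mathbf s=(k_1,\dots,k_{K+1},r)$ records the numbers of available nodes at the cuts and at level $L$, and the number $r$ of unvisited nodes. Put $k=\sum k_j$, and keep only states with $q(k,r)>0$.

For an unconditioned block at the $j$th cut, let $\alpha_j(a,z)$ be the probability that it has $a$ nodes and $z$ children outside it. Let $\omega_j(a,z)$ be the expectation of its total weight times the indicator of this event. After this outcome, the next state $\mathbf s'$ has $k_j$ decreased by $1$, $k_{j+1}$ increased by $z$, and $r$ decreased by $a$. By \eqref{eq:density}, the least expected sum of weight times charge over the remaining nodes of the window satisfies
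\[
U(\mathbf s)=\min_{j\le K:\ k_j>0}\ \sum_{a,z}\frac{q(k-1+z,r-a)}{q(k,r)}
\Bigl[(N-r+a-1)\,\omega_j(a,z)+\alpha_j(a,z)\,U(\mathbf s')\Bigr],
\]
with $U=0$ when $k_1=\dots=k_K=0$.

There are at most $(N+1)^{\lceil1/\delta\rceil+2}$ states, and $r$ decreases at each step. The numbers $q$, $\E Z_\ell$, $\alpha_j$ and $\omega_j$ are computed in polynomial time, one generation at a time. For this we record the size of the current generation and the total size so far, both at most $N$.

Finally, choose the shift uniformly at random and use its optimal block strategy. By Lemma \ref{lem:block}, the cost is at most $(1+17\eps)\opt(p)$. Replacing $\eps$ by $\eps/17$ completes the proof.
\end{proof}

\section{The asymptotic optimal complexity}\label{sec:limit}

Here $\xi$ need only have finite variance. We use two more classical results. The first is Kolmogorov's estimate $\P^\circ(Z_b>0)\sim2/(\sigma^2b)$; see \cite{LPP}. The second is Feller's diffusion approximation \cite[Theorem 9.1.3]{EK}. For an unconditioned forest with $k\sim y\sigma\sqrt N$ roots, it says that the process $Z_{\lfloor s\sqrt N/\sigma\rfloor}/(\sigma\sqrt N)$ converges in law, uniformly on compact intervals, to the solution of $dY=\sqrt Y\,dW$ with $Y_0=y$, where $W$ is a Brownian motion. Recall that $Y_s=0$ with probability $e^{-2y/s}$.

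\begin{proof}[Proof of Theorem \ref{th:limit}]
Changing the prior changes $\opt/N$ by at most the total variation distance. By conditioning on large intervals whose endpoints are not atoms of $\nu$, we may assume that $s=\sigma\ell/\sqrt N$ lies in a fixed interval $[s_0,s_1]\subset(0,\infty)$ for all levels in the support. Constants may now depend on this interval. By \eqref{eq:profile}, (F1) and the law of large numbers, uniformly on it,
\begin{equation}\label{eq:meanlimit}
\E Z_\ell\sim\sigma\sqrt N\,se^{-s^2/2}.
\end{equation}
Fix $\delta\in(0,s_0)$ such that $\nu$ has no atom at a multiple of $\delta$, and put $b=\lfloor\delta\sqrt N/\sigma\rfloor$.

\emph{Step 1: reduction to cells.} The \emph{root cell} consists of the levels less than $b$. For a node $u$ at level $(j-1)b$, its descendants with level in $[jb,(j+1)b)$, if there are any, form a \emph{cell} of layer $j$. The \emph{size} of this cell is its number of nodes at level $jb$, divided by $\sigma\sqrt N$. Its parent is the cell containing $u$, and it is available once its parent has been visited.

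A cell strategy visits one whole cell at a time and pays for all nodes visited up to the completion of the target's cell. Let $\opt_\delta$ be the least expected payment. Given $\pi$, we can visit each cell when a simulation of $\pi$ first enters it. The payment is then at most $\score_\pi(x)+1+D_{2b}(x)$. Lemma \ref{lem:look}(a) and \eqref{eq:meanlimit} give, for large $N$,
\begin{equation}\label{eq:cells}
\opt\le\opt_\delta\le\opt+1+C\delta N.
\end{equation}
It suffices to prove that $\opt_\delta/N$ has a limit depending only on $\delta$ and $\nu$.

\emph{Step 2: removing the conditioning.} For a visited cell, let $m$ be its total weight. Just after it is completed, let $k$ be the number of available nodes, and let $r$ be $N$ minus the number of visited nodes. Then $N-\opt_\delta$ is the maximum of $\E\sum mr$, where the sum is over cells.

Fix $\eta>0$ and a continuous $\chi:\mathbb R\to[0,1]$ that vanishes on $(-\infty,\eta]$ and equals $1$ on $[2\eta,\infty)$. Since $\E\sum m=1$, inserting the factor $\chi(r/N)$ changes the maximum by at most $2\eta N$. The root cell has weight zero. So \eqref{eq:density} shows that $1-\opt_\delta/N$ is within $2\eta$ of
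\begin{equation}\label{eq:reward}
\frac{\P^\circ(Z_b>0)}{Nq(1,N)}\ \sup\ \E^\circ\Bigl[\sum m\,g_N\Bigm|Z_b>0\Bigr],
\qquad g_N=\chi(r/N)\,r\,q(k,r),
\end{equation}
where the supremum is over cell strategies. The first factor tends to $2\sqrt{2\pi}/\delta$. By (F1), the $g_N$ are uniformly bounded. If $r/N\to\rho$ and $k/(\sigma\sqrt N)\to y$, then $g_N$ tends to $\chi(\rho)(y/\sqrt\rho)\varphi(y/\sqrt\rho)$, read as $0$ for $\rho\le\eta$.

Under $\P^\circ$ this is a Markov decision problem. Its state consists of $r/N$ and the list of layers and sizes of the available cells. The \emph{outcome} of a cell consists of its number of nodes divided by $N$, its weight, and the list of sizes of its child cells.

\emph{Step 3: convergence of the outcomes.} Consider a cell of layer $j$ whose size tends to $y>0$. Split its nodes at level $jb$ into $J$ consecutive groups of nearly equal size. Their rescaled generation sizes converge to independent Feller diffusions started at $y/J$. Let $Y$ be the sum of these diffusions. By \eqref{eq:meanlimit}, the first two components of the outcome converge jointly with them to
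\[
\int_0^\delta Y_s\,ds\qquad\text{and}\qquad
\int_{[j\delta,(j+1)\delta)}Y_{s-j\delta}\,\frac{e^{s^2/2}}s\,\nu(ds).
\]
By Kolmogorov's estimate, the probability that a group dies out within $b$ generations tends to $e^{-2y/(J\delta)}$. This is the extinction probability of its limit. Hence the list of nonzero final group sizes also converges, jointly with the above, in the Polish space of finite lists of positive numbers.

This is the list of sizes of the child cells unless some group has two surviving roots. That event has probability $O(1/J)$ for large $N$. So, in the Prokhorov metric, the law of the outcome is asymptotically within $O(1/J)$ of a law depending only on $J,j,y,\delta,\nu$. By completeness, it converges to a law depending only on $j,y,\delta,\nu$.

For the root cell, put
\[
f_N(\alpha,\beta)=\E^\circ\exp\bigl(-\alpha H_{b-1}/N-\beta Z_b/(\sigma\sqrt N)\bigr),
\]
where $\beta=\infty$ means restriction to $Z_b=0$. The convergence just proved, for $\lfloor\sigma\sqrt N\rfloor$ roots, gives $\sigma\sqrt N(1-f_N)\to\psi$. Here $e^{-\psi(\alpha,\beta)}$ is the mean of $\exp(-\alpha\int_0^\delta Y_s\,ds-\beta Y_\delta)$ with $Y_0=1$. The corresponding Laplace transform given $Z_b>0$ therefore tends to
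\[
\bigl(\psi(\alpha,\infty)-\psi(\alpha,\beta)\bigr)/\psi(0,\infty).
\]
This tends to $1$ at the origin and to $0$ as $\beta\to\infty$. Hence the state after the root cell has a limit law that does not depend on $\xi$, and its one cell has positive size.

\emph{Step 4: convergence of the values.} Let $U_N^i(\mathbf s)$ be the largest expected reward $\sum mg_N$ from the next $i$ cells, starting in state $\mathbf s$. It is zero if $i=0$ or if no cell is available. Otherwise,
\[
U_N^{i}(\mathbf s)=\max\ \E^\circ\bigl[m\,g_N(\mathbf s')+U_N^{i-1}(\mathbf s')\bigr],
\]
where the maximum is over the available cells and $\mathbf s'$ is the next state. By \eqref{eq:meanlimit} and criticality, $U_N^i(\mathbf s)$ is at most a constant times the total size of the cells in $\mathbf s$. Also, $m$ is at most a constant times the largest rescaled generation of its cell. Along a convergent sequence of states, the variables in brackets are thus bounded in $L^2$, by Doob's inequality.

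By induction on $i$, using Step 3 and Skorokhod's representation theorem, there are functions $U^i$ not depending on $\xi$ such that $U_N^i(\mathbf s_N)\to U^i(\mathbf s)$ whenever $\mathbf s_N\to\mathbf s$. We may average over the initial state, since $Z_b/\sqrt N$ is bounded in $L^2$ given $Z_b>0$.

Given $Z_b>0$, the total weight of the tree is also bounded in $L^2$, because $\E^\circ Z_\ell^2=1+\sigma^2\ell$. Under the same conditioning, each layer has one cell on average, and layer $j$ is nonempty with probability tending to $1/j$. So the number of cells is tight. By Cauchy--Schwarz, the expected reward after the first $i$ cells tends to $0$ as $i\to\infty$, uniformly over large $N$ and over strategies. Hence \eqref{eq:reward} has a limit that does not depend on $\xi$. Let $\eta\to0$, and then let $\delta\to0$ in \eqref{eq:cells}.

To evaluate $V$ at a point mass, use ordered trees with $\ell\sim s\sqrt{n/2}$. In \eqref{eq:closed} we have $B_\ell-B_{\ell+1}=B_\ell(2\ell+1)/(n+\ell+1)$, and $B_{\lfloor t\ell\rfloor}/B_\ell\to e^{-(t^2-1)s^2/2}$ uniformly for bounded $t\ge0$. A Riemann sum gives the stated value.
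\end{proof}

\section{Unconditioned trees and the associahedron}\label{sec:asso}

Let $T$ be as in Theorem \ref{th:asso}. We allow any $p\in\mathbb R^h$ in $c_\pi(p)=\sum p_jc_\pi(j)$. Put
\[
\mu_j=\E Z_j,\qquad\kappa_j=\frac{\mu_{j-1}\E\,\xi_j(\xi_j-1)}{\mu_j^2},\qquad
\gamma_i=\max_{i\le k\le h}\frac{p_i+\dots+p_k}{\mu_i+\dots+\mu_k}.
\]
Let $\bar p_j=p_j+\dots+p_h$ and $\gamma_{i,k}=\min_{i\le m\le k}\gamma_m$. For $1\le i,j\le h+1$, define
\[
G(i,j)=\sum_{k=i}^h\sum_{l=j}^h\mu_k\mu_l\min(\gamma_{i,k},\gamma_{j,l}).
\]
The next lemma is the classical rule for scheduling two chains of jobs; see \cite{Sid}.

\begin{lemma}\label{lem:chains}
For $i,j\le h$ we have $G(i,j)\le\mu_i\bar p_j+G(i+1,j)$, with equality if $\gamma_i\ge\gamma_j$.
\end{lemma}

\begin{proof}
Take the least concave majorant of the points $(\mu_j+\dots+\mu_l,\,p_j+\dots+p_l)$ for $j-1\le l\le h$. Its maximal linear pieces split $[j,h]$ into \emph{runs}. The slope of a run is at most $\gamma_m$ for each of its elements $m$, with equality for the first. So the slope at $l$ is $\gamma_{j,l}$. Hence $\bar p_l\ge\sum_{m\ge l}\mu_m\gamma_{j,m}$, with equality if $l$ starts a run or $l=h+1$.

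Consider lattice paths from $(i,j)$ to $(h+1,h+1)$. From $(k,l)$, increasing $k$ costs $\mu_k\bar p_l$ and increasing $l$ costs $\mu_l\bar p_k$. By the last inequality, a path costs at least a sum over all pairs $(k,l)$, whose term is $\mu_k\mu_l\gamma_{j,l}$ or $\mu_k\mu_l\gamma_{i,k}$ according to which of the two steps is taken first. So it costs at least $G(i,j)$. Equality holds if we traverse whole runs in order of decreasing slope. Thus $G$ is the least cost of a path, which gives the inequality. If $\gamma_i\ge\gamma_j$, some cheapest path starts by increasing $i$.
\end{proof}

The optimality of an index rule below is an instance of the theory in \cite{We,BN}. We need its value, which we obtain by counting pairs of nodes, a method akin to that of \cite{BPT}.

\begin{lemma}\label{lem:index}
It is optimal always to visit an available node $v$ with largest $\gamma_{|v|}$, and
\begin{equation}\label{eq:value}
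\opt(p)=\sum_{j=1}^hjp_j+\frac12\sum_{i=1}^h\kappa_iG(i,i).
\end{equation}
\end{lemma}

\begin{proof}
Fix a strategy. Let $\mu_i\mu_jf_{ij}$ be the expected number of ordered pairs of distinct nodes $(u,v)$ at levels $(i,j)$ such that $u$ is visited while $v$ is available. Note that $f_{0j}=0$. If a node $u$ is visited before a node that is not its descendant, then the latter lies in the subtree of exactly one such $v$. That subtree has expected weight $\bar p_j/\mu_j$. Hence
\[
c_\pi(p)=\sum_jjp_j+\sum_{i,j}f_{ij}\mu_i\bar p_j.
\]
Two nodes cease to be simultaneously available when one of them is visited. They become simultaneously available at a visit to the parent of one of them, or to their common parent. Counting such ordered pairs in both ways gives
\[
f_{ij}+f_{ji}=f_{i-1,j}+f_{j-1,i}+\kappa_i\mathbf 1\{i=j\}.
\]
Multiplying by $G(i,j)/2$ and summing yields $\sum f_{ij}(G(i,j)-G(i+1,j))=\frac12\sum\kappa_iG(i,i)$. So $c_\pi(p)$ exceeds the right side of \eqref{eq:value} by
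\[
\sum_{i,j}f_{ij}\bigl(\mu_i\bar p_j+G(i+1,j)-G(i,j)\bigr).
\]
By Lemma \ref{lem:chains}, this is nonnegative, and it vanishes for the stated rule.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:asso}]
The set of cost vectors is convex, since strategies can be mixed. By Lemma \ref{lem:index}, each linear function is minimized on it by one of finitely many rankings of the levels. So it is a polytope, and the maximal cones of its normal fan are the domains of linearity of $\opt(p)$.

For a binary tree $\tau$ with nodes $1,\dots,h$ in inorder, consider the cone of vectors $\gamma$ with $\gamma_{\text{parent}}\le\gamma_{\text{child}}$ along every edge. These cones form the normal fan of Loday's associahedron \cite{Lo}; see \cite[Section 3.1]{PP}. As in \cite{PP}, we pull them back by the map $p\mapsto\gamma$. This map is a homeomorphism of $\mathbb R^h$, with inverse given recursively by
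\[
p_i=\min_{k\ge i}\bigl(\gamma_i(\mu_i+\dots+\mu_k)-(p_{i+1}+\dots+p_k)\bigr).
\]
Let $e(i)$ be the largest label in the subtree of $i$ in $\tau$. In the interior of the cone of $\tau$, the first run of $[i,h]$ is $[i,e(i)]$. Hence $p_i+\dots+p_{e(i)}=\gamma_i(\mu_i+\dots+\mu_{e(i)})$ throughout the cone, and $p$ is linear in $\gamma$ there. The preimages of the cones thus form an isomorphic fan.

Each $G(i,i)$ is concave in $p$, being a minimum over lattice paths. On each cone it is linear: the coefficient of $p_k$ is the sum of $\mu$ over the run of $[i,h]$ containing $k$, plus twice the sum over the earlier runs. These coefficients strictly increase from run to run, so they determine $e(i)$. Distinct trees $\tau$ have distinct functions $e$.

Suppose that $\opt$ agreed with the same linear function on two cones. It would then be linear on their convex hull. Since all $\kappa_i$ are positive, each concave summand $G(i,i)$ would be linear there too, and the two trees would coincide. Our fan is therefore the normal fan. Finally, BFS and DFS are index rules for strictly decreasing and strictly increasing $\gamma$, respectively.
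\end{proof}

\section{Further questions}\label{sec:q}

For trees of fixed size and weights that are not layered, we have approximated the optimum but have not found it exactly. The exponent in Theorem \ref{th:ptas} also grows very quickly with $1/\eps$.

\begin{question}
For uniform ordered trees, can $\opt(p)$ be computed exactly in polynomial time? Can it be approximated in time polynomial in both $n$ and $1/\eps$?
\end{question}

\begin{question}
Is there a closed formula for $V(\nu)$ when $\nu$ has two atoms, or when $\nu$ is uniform on an interval?
\end{question}

\begin{question}
Random binary search trees and uniform unordered trees are not covered by Theorem \ref{th:exact}. Is truncated DFS asymptotically optimal for them when the level is known?
\end{question}

\end{document}
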